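\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage{hyperref}

\def\b{{\mathbf b}}\def\e{{\mathbf e}}\def\u{{\mathbf u}}\def\v{{\mathbf v}}
\def\w{{\mathbf w}}\def\x{{\mathbf x}}\def\y{{\mathbf y}}
\def\A{{\mathbf A}}\def\B{{\mathbf B}}\def\C{{\mathbf C}}\def\E{{\mathbf E}}
\def\I{{\mathbf I}}\def\M{{\mathbf M}}\def\P{{\mathbf P}}\def\Q{{\mathbf Q}}
\def\S{{\mathbf S}}\def\W{{\mathbf W}}\def\X{{\mathbf X}}\def\Y{{\mathbf Y}}
\def\Z{{\mathbf Z}}\def\bD{{\boldsymbol\Delta}}
\newcommand{\mA}{\mathcal A}\newcommand{\mL}{\mathcal L}\newcommand{\mK}{\mathcal K}
\newcommand{\mV}{\mathcal V}\newcommand{\mW}{\mathcal W}
\newcommand{\mbS}{\mathbb S}\newcommand{\reals}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\tp}{\widehat\Pi^r}
\newcommand{\eps}{\varepsilon}
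\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\title{Low-Rank Extragradient Methods for Semidefinite Optimization\\ without a Warm Start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a smooth convex function over positive semidefinite matrices subject to affine constraints. Garber and Kaplan showed that under a rank-$r$ complementarity condition the Extragradient method needs only low-rank singular value decompositions (SVDs), provided that it starts close to an optimal primal-dual pair. We remove the warm start and add no assumption. A modified method, started at the zero matrix, uses two SVDs of rank at most $r+1$ per iteration, and after an additive burn-in its last iterate converges with rate $\mathcal O(1/T)$. If it may also minimize over the subspace it has just computed, the rate improves to $\mathcal O(1/T^2)$. For linear objectives we prove a matching lower bound, which determines the number of low-rank SVDs needed in an oracle model up to an absolute constant. We also find the exact step-size threshold above which a primal-dual method with rank-$r$ iterates converges from every starting point. For linear objectives the threshold can always be met, giving a global $\mathcal O(1/T)$ rate with $\mathcal O(nr+m)$ storage. For nonlinear objectives, any method that evaluates gradients only at low-rank matrices may need exponentially many evaluations.
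\end{abstract}

\section{Introduction}
This paper concerns the semidefinite optimization problem (SDP)
\begin{align}\label{eq:sdp}
\min f(\X)\quad\textrm{s.t.}\quad \X\succeq0,~\mA(\X)=\b .
\end{align}
Here $f$ is a convex $\beta$-smooth function on the space $\mbS^n$ of real symmetric matrices, $\b\in\reals^m$, and $\mA(\X)=(\ip{\A_i}{\X})_{i=1}^m$. The problem is a \emph{linear SDP} if $f(\X)=\ip{\C}{\X}$. We write $\nm{\cdot}$ for the Euclidean norm of a vector, the Frobenius norm of a matrix, and the induced norm of $\mA$. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$.

First-order methods for \eqref{eq:sdp} look for a saddle-point of the Lagrangian
\[
\mL(\X,\y):=f(\X)+\y^\top(\b-\mA(\X)),\qquad \X\succeq0,~\y\in\reals^m .
\]
Their expensive step is the projection $\Q_+=\sum_{i=1}^n\max\{\lambda_i,0\}\v_i\v_i^\top$ of a matrix $\Q=\sum_i\lambda_i\v_i\v_i^\top$ onto the positive semidefinite (PSD) cone. One would like to use instead the \emph{truncated projection}
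\[
\tp[\Q]:=\sum_{i=1}^r\max\{\lambda_i,0\}\v_i\v_i^\top .
\]
As in \cite{GK}, a \emph{rank-$r$ SVD} means the computation of the $r$ largest eigenvalues and their eigenvectors. We make one standing assumption.

\begin{assumption}
$\mL$ has a saddle-point $(\X^*,\y^*)$. We fix one and write $f^*=f(\X^*)$.
\end{assumption}

\noindent\textbf{Optimality conditions:} The matrix $\S^*:=\nabla f(\X^*)-\mA^\top(\y^*)$ is PSD, $\ip{\S^*}{\X^*}=0$, and $\mA(\X^*)=\b$. Hence $\tilde r:=n-\rank(\S^*)\ge\rank(\X^*)$, and equality is called strict complementarity. In Sections \ref{sec:main}--\ref{sec:acc} the truncation rank $r\in\{1,\dots,n-1\}$ satisfies the \textbf{complementarity condition} $r\ge\tilde r$, exactly as in \cite{GK}. We never assume strict complementarity, uniqueness of solutions, or quadratic growth.

Let $\Lambda_j(\S)$ be the sum of the $j$ smallest eigenvalues of $\S$. By Ky Fan's theorem it is the minimum of $\ip{\S}{\P}$ over orthogonal projectors $\P$ of rank $j$. It is therefore superadditive, positively homogeneous and $\sqrt j$-Lipschitz. We put
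\[
k:=r+1,\qquad \delta:=\lambda_{n-\tilde r}(\S^*),\qquad \delta_r:=\lambda_{n-r}(\S^*),\qquad \mu:=\Lambda_k(\S^*)/k,\qquad \ell:=\beta+\nm{\mA}.
\]
Then $\delta_r\ge\delta>0$ and $\mu\ge(1-\tilde r/k)\delta>0$. In particular $\mu\ge\delta/2$ when $k\ge2\tilde r$. Any positive upper bound on $\nm{\mA}$ may be used in its place.

\subsection{Motivation for Removing the Warm Start}
The main theorem of Garber and Kaplan \cite{GK} states that all projections of the Extragradient method have rank at most $r$ if the method starts in a certain ball around $(\X^*,\y^*)$. The rates are then $\mathcal O(1/T)$ for the average iterate and $\mathcal O(1/\sqrt T)$ for the last one. For $r=\tilde r$ the radius is of order $\delta/\ell$, and on the Max-Cut instances of \cite{GK}, $\delta$ lies between $2\cdot10^{-5}$ and $0.1$. So the theorem applies only once the problem is nearly solved, and it does not say how to get there with low-rank SVDs. Yet the experiments in \cite{GK} converge from simple initializations. We ask what low-rank SVDs can achieve from a cold start.

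\subsection{Main Contributions (informal)}
\textbf{Smooth nonlinear SDPs:} For every smooth convex $f$ and every $r\ge\tilde r$, we give an extragradient-type method that starts at $\X=0$ and whose projections all have rank at most $r$. After an additive burn-in of $\mathcal O(1/(k\mu^2))$ iterations, its last iterate converges with rate $\mathcal O(\nm{\mA}/T+\beta/T^2)$. At the price of a longer burn-in it can be run without knowing $\mu$. See Section \ref{sec:main}.

\medskip\noindent\textbf{Low-rank iterates:} The one-projection variant of the method of \cite{GK} converges from every starting point once its primal step-size exceeds an explicit threshold, and the threshold is sharp. This solves every linear SDP with iterates of rank $\tilde r$. For nonlinear $f$, rank $\tilde r+\mathcal O(\beta\Tr(\X^*)/\delta)$ suffices, and no subexponential black-box method can improve the order of the second term. See Section \ref{sec:lowrank}.

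\medskip\noindent\textbf{Acceleration:} With one convex minimization over a computed eigenspace per iteration, the rate in objective and feasibility becomes $\mathcal O(1/(\mu T^2))$. See Section \ref{sec:acc}.

\medskip\noindent\textbf{Optimality:} For linear SDPs we determine, up to an absolute constant, the number of rank-$k$ SVDs needed from a cold start in a natural oracle model. Both the burn-in and the accelerated rate are optimal there. The result also covers $\mu=0$, where a low-rank solution exists but the complementarity condition fails. See Section \ref{sec:opt}.

\subsection{Related work}
The local analysis in \cite{GK} extends that of \cite{G19,GK22}. Among global results, Garber, Livney and Sabach \cite{GLS} obtain an $\mathcal O(1/T)$ rate with low-rank SVDs under an additional curvature condition. Garber \cite{G25} obtains accelerated rates after a burn-in under complementarity alone, but over the spectrahedron and without further affine constraints. Conditional gradient methods handle such constraints with rate $\mathcal O(1/\sqrt T)$ \cite{YTFUC}. For linear SDPs, spectral bundle methods \cite{HR,DG} and the recent models of Liu et al.\ \cite{LHXGY} reach a dual gap $\eps$ in $\mathcal O(1/\eps)$ steps under strict complementarity or quadratic growth, and converge linearly near a solution under further conditions. Linear rates under strict complementarity are also known for methods not restricted to low-rank SVDs, locally \cite{KJY,J} and globally \cite{DY}. Such rates involve error-bound constants that do not appear in our bounds.

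Approximate projections are used inside splitting methods in \cite{SGV,RGN,PW}, where the rank adapts to keep the projection error small. In Section \ref{sec:lowrank} the rank is fixed and the projection error may be large. Optimal storage for linear SDPs was achieved in \cite{DYCTU} under strict complementarity and uniqueness, and in \cite{WK} for a structured class. The Burer--Monteiro factorization can have spurious second-order critical points unless its rank is of order $\sqrt m$ \cite{WW}.

Several of our tools are borrowed. Apart from its corrections and short steps, Algorithm \ref{alg:main} is an accelerated dual-averaging scheme \cite{Tseng} with a growing quadratic penalty, and rates of this type are known with full projections \cite{CLO,TFC}. We count corrections as one counts perceptron mistakes \cite{Nov}. Algorithm \ref{alg:pd} with exact projections is the method of \cite{CP,Condat,Vu}, and its output is compressed by Frequent Directions \cite{Lib}. Lemma \ref{lem:model} is a variant of the quadratic accuracy of spectral models in \cite{DG}. The lower bounds of Section \ref{sec:opt} embed the resisting oracles of \cite{NY} in SDPs with low-rank solutions.

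\section{Smooth Semidefinite Programming}\label{sec:main}
In this section we remove the warm start for a general smooth convex $f$. The starting observation is that although ``$\S$ has at most $r$ negative eigenvalues'' is a nonconvex condition, it follows from the convex condition $\Lambda_k(\S)\ge0$, which $\S^*$ satisfies with margin $k\mu$. We enforce the convex condition on every gradient that we use, and we project only sums of such gradients.

Progress is measured by $h(\X):=\mL(\X,\y^*)-\mL(\X^*,\y^*)$. This function is convex and $\beta$-smooth, with $h(\X^*)=0$ and $\nabla h(\X^*)=\S^*$. Hence for $\X\succeq0$,
\begin{align}\label{eq:h}
h(\X)\ge\ip{\S^*}{\X}\ge0,\qquad |f(\X)-f^*|\le h(\X)+\nm{\y^*}\,\nm{\mA(\X)-\b}.
\end{align}
A \emph{state} is a triple $\omega=(\X,\y,\alpha)$ with a weight $\alpha>0$. For $\W\in\mbS^n$ and $a\ge0$ define the \emph{move}
\[
\omega\oplus(\W,a):=\Big(\frac{\alpha\X+\W}{\alpha+a},~\y+a\b-\mA(\W),~\alpha+a\Big).
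\]
For states $\omega$ and $\omega'=(\X',\y',\alpha')$ we write
\begin{align*}
\S(\omega)&:=\nabla f(\X)-\mA^\top(\y), & H(\omega)&:=\alpha h(\X)+\tfrac12\nm{\y-\y^*}^2,\\
L_\alpha&:=\beta/\alpha+\nm{\mA}^2, & d(\omega,\omega')&:=\nm{\nabla f(\X')-\nabla f(\X)}+\nm{\mA}\,\nm{\y'-\y}.
\end{align*}
Note that $\nm{\S(\omega')-\S(\omega)}\le d(\omega,\omega')$. The proofs for this section are in Appendix \ref{app:main}.

\begin{lemma}\label{lem:move}
Let $\omega'=\omega\oplus(\W,a)$. Then
\begin{align}
H(\omega')&\le H(\omega)+\ip{\S(\omega')}{\W-a\X^*}-d(\omega,\omega')^2/(2L_\alpha),\label{eq:back}\\
H(\omega')&\le H(\omega)+\ip{\S(\omega)}{\W}+L_\alpha\nm{\W}^2/2\qquad\textrm{if }a=0.\label{eq:forw}
\end{align}
\end{lemma}

Fix a margin $\theta>0$. A state is \emph{good} if $\Lambda_k(\S(\omega))\ge k\theta$. If it is not good, let $\P$ be the projector onto eigenvectors for the $k$ smallest eigenvalues of $\S(\omega)$. We call the move $\omega\oplus(\theta\P/\ell^2,0)$ a \emph{correction}. One rank-$k$ SVD of $-\S(\omega)$ performs the test and supplies $\P$. We start at $\omega_1=(0,\y_1,1/\ell)$ with $\y_1$ arbitrary, and put
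\[
\rho^2:=\nm{\X^*}^2+\nm{\y_1-\y^*}^2 .
\]
The next lemma is where the complementarity condition enters.

\begin{lemma}\label{lem:corr}
Let $\theta\le\mu/4$. Suppose $\omega=(\X,\y,\alpha)$ is reached from $\omega_1$ by moves with $\W\succeq0$, of which $j$ are corrections, and let $G:=H(\omega)-2jk\theta^2/\ell^2$. Then $L_\alpha\le\ell^2$ and
\begin{align}\label{eq:G}
G\ge\tfrac12\alpha h(\X)+\tfrac12\nm{\y-\y^*}^2,\qquad \alpha\nm{\mA(\X)-\b}\le\sqrt2\rho+\nm{\y-\y^*}.
\end{align}
Initially $G\le\rho^2/2$, and each correction decreases $G$ by at least $k\theta^2/(2\ell^2)$.
\end{lemma}

The following lemma turns any approximate solution into one of rank $r$ with the same rate.

\begin{lemma}\label{lem:round}
If $\X\succeq0$, then $\nm{\X-\tp[\X]}\le h(\X)/\delta_r$ and $h(\tp[\X])\le2h(\X)+\beta h(\X)^2/\delta_r^2$.
\end{lemma}

\subsection{Corrected Extragradient Method for Problem \eqref{eq:sdp}}
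At a good state, Algorithm \ref{alg:main} makes a trial move toward a low-rank matrix $\Z$, updates $\Z$ using the gradient at the trial point, and then repeats the move with the new $\Z$.

\begin{algorithm}[ht]
\caption{Corrected extragradient method}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} rank $r$, margin $\theta>0$, any $\y_1\in\reals^m$
\STATE \textbf{Initialization:} $\omega=(\X,\y,\alpha)\gets(0,\y_1,1/\ell)$, \ $\M\gets0$, \ $\Z\gets0$
\FOR{$t=1,2,\dots$}
\IF{$\omega$ is not good}
\STATE apply a correction to $\omega$
\ELSE
\STATE write $d(a):=d(\omega,\omega\oplus(a\Z,a))$ and $\bar a:=L_\alpha^{-1/2}$
\STATE if $d(\bar a)\le\sqrt k\theta$, take $a=\bar a$ \ (\emph{full step})
\STATE otherwise take $a\in(0,\bar a)$ with $\sqrt k\theta/2\le d(a)\le\sqrt k\theta$ \ (\emph{short step})
\STATE $\M\gets\M-a\,\S(\omega\oplus(a\Z,a))$
\STATE $\Z\gets\tp[\M]$
\STATE $\omega\gets\omega\oplus(a\Z,a)$
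\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The function $d(a)$ is Lipschitz and $d(0)=0$. So a short step exists, and bisection finds it with logarithmically many gradient evaluations and no SVD. For linear $f$, $d(a)$ is linear in $a$. An iteration uses at most one rank-$(r+1)$ SVD and one rank-$r$ SVD. For comparison, the method of \cite{GK} with its correctness certificate uses two rank-$(r+1)$ SVDs.

\begin{theorem}\label{thm:main}
Let $r\ge\tilde r$, $0<\theta\le\mu/4$ and $\y_1\in\reals^m$. Every truncated projection in Algorithm \ref{alg:main} equals the exact projection onto the PSD cone. Let $N:=8\ell^2\rho^2/(k\theta^2)$. After any number $T>N$ of iterations, the current iterate $\X$ is PSD and satisfies $h(\X)\le2\rho^2\eps_T$ and
\[
|f(\X)-f^*|\le(2\rho^2+3\rho\nm{\y^*})\,\eps_T,\qquad \nm{\mA(\X)-\b}\le3\rho\,\eps_T,
\]
where
\[
\eps_T:=\min\Big\{\frac{\ell}{T-N},~\frac{2\nm{\mA}}{T-N}+\frac{36\beta}{(T-N)^2}\Big\}.
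\]
\end{theorem}

\begin{remark}
For $T\ge2N$ these bounds are at most an absolute constant times the average-iterate bounds of \cite{GK} evaluated at the starting point $(0,\y_1)$. So the cold start costs only the additive term $N$, which is $128\ell^2\rho^2/(k\mu^2)$ for $\theta=\mu/4$. By Lemma \ref{lem:round}, the rank-$r$ matrix $\tp[\X]$ also has error $\mathcal O(1/T)$.
\end{remark}

\paragraph{Proof idea of Theorem \ref{thm:main}}
The step rule keeps $\Lambda_k\ge0$ at every trial point. Hence $\Lambda_k(-\M)\ge0$, and $\M$ has at most $r$ positive eigenvalues. The sum of $G$ and the usual dual-averaging potential is nonnegative and never increases. Each correction and each short step decreases it by a fixed amount, so all but $N$ iterations are full steps.

\subsection{Choosing the Margin without Knowledge of $\mu$}
Suppose a budget of $T$ iterations is given. If a bound $\bar\rho\ge\rho$ is known, take $\theta=4\ell\bar\rho/\sqrt{kT}$. Then $N\le T/2$, and Theorem \ref{thm:main} applies whenever $T\ge256\ell^2\bar\rho^2/(k\mu^2)$. If nothing is known, take $\theta=T^{-1/4}$. Then the theorem applies with $N\le T/2$ whenever $T\ge\max\{(4/\mu)^4,(16\ell^2\rho^2/k)^2\}$. In both cases the resulting error bounds do not involve $\theta$ or $\mu$.

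\section{Methods with Low-Rank Iterates}\label{sec:lowrank}
The iterate $\X$ of Algorithm \ref{alg:main} is a sum of low-rank terms, but its own rank may be large. We now ask when global convergence is possible if all iterates have rank at most $r$, as they do in \cite{GK}. The proofs are in Appendix \ref{app:lowrank}. Define the threshold
\[
\tau_r:=\min\{s\ge0~|~\Lambda_r(\X^*+s\S^*)\ge\Tr(\X^*)\}.
\]
An exact projection satisfies $\ip{\Q-\Q_+}{\X^*-\Q_+}\le0$. A truncated projection may violate this inequality, but only by a multiple of its own complementarity gap.

\begin{lemma}\label{lem:trunc}
We have $\tau_r\le\lambda_1(\X^*)/\delta_r$, and $\tau_r\le\Tr(\X^*)/((r-\tilde r)\delta)$ if $r>\tilde r$. For every $\Q\in\mbS^n$, the matrix $\Z=\tp[\Q]$ satisfies
\[
\ip{\Q-\Z}{\X^*-\Z}\le\tau_r\ip{\S^*}{\Z}.
\]
\end{lemma}

Algorithm \ref{alg:pd} takes the extragradient step in the dual variable only, and has separate primal and dual step-sizes.

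\begin{algorithm}[ht]
\caption{Truncated primal-dual method}\label{alg:pd}
\begin{algorithmic}
\STATE \textbf{Input:} rank $r$, step-sizes $\tau,\sigma>0$ with $\tau(\beta+\sigma\nm{\mA}^2)<1$
\STATE \textbf{Initialization:} any $\X_1\succeq0$ and $\y_1\in\reals^m$; \ $\Y_0=0$
\FOR{$t=1,2,\dots$}
\STATE $\w_{t+1}=\y_t+\sigma(\b-\mA(\X_t))$
\STATE $\X_{t+1}=\tp[\X_t-\tau\nabla_\X\mL(\X_t,\w_{t+1})]$
\STATE $\y_{t+1}=\y_t+\sigma(\b-\mA(\X_{t+1}))$
\STATE $\Y_t=(\Y_{t-1}+\X_{t+1}-\lambda_{r+1}(\Y_{t-1}+\X_{t+1})\I)_+$ \quad (rank-$r$ summary, used only for output)
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pd}
Let $r\ge\tilde r$.
\begin{enumerate}
\item[(a)] Suppose $\tau>\tau_r$. Put $\kappa=1-\tau_r/\tau$ and $V=\frac1{2\tau}\nm{\X_1-\X^*}^2+\frac1{2\sigma}\nm{\y_1-\y^*}^2$. For every initialization the iterates of Algorithm \ref{alg:pd} are bounded, and every limit point of $(\X_t)$ solves \eqref{eq:sdp}. For all $T\ge1$, the average $\bar\X=\frac1T\sum_{t=1}^T\X_{t+1}$ satisfies
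\[
h(\bar\X)\le\frac{V}{\kappa T},\qquad\nm{\mA(\bar\X)-\b}\le\frac{\sqrt{8V/\sigma}}{T},\qquad\Big\Vert\bar\X-\frac{\Y_T}{T}\Big\Vert\le\frac{2V}{\kappa\mu T}.
\]
\item[(b)] Suppose $\tau<\tau_r$. There is a strictly feasible linear SDP with the same $\X^*$ and $\S^*$ for which the iteration in $(\X_t,\y_t)$ has a feasible, non-optimal fixed point, whatever the value of $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a linear SDP we have $\beta=0$, so every $\tau$ is allowed with $\sigma=1/(2\tau\nm{\mA}^2)$. Any $\tau>\lambda_1(\X^*)/\delta$ then gives global convergence already for $r=\tilde r$, which is $\rank(\X^*)$ under strict complementarity. The output $\Y_T/T$ has rank at most $r$ and error $\mathcal O(1/T)$. Started at $\X_1=0$, the method stores $\mathcal O(nr+m)$ numbers besides the data and the workspace of the eigensolver. If $\tau_r$ is unknown, $\tau=\log T$ gives error $\mathcal O(\log T/T)$ for all large budgets $T$.
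\end{remark}

For nonlinear $f$ we need $\tau<1/\beta$. Taking $\tau=1/(2\beta)$, Lemma \ref{lem:trunc} gives $\kappa\ge1/2$ once $r\ge\tilde r+4\beta\Tr(\X^*)/\delta$. The next theorem shows that extra rank of this order is necessary. It also shows that the high-rank iterate of Algorithm \ref{alg:main} cannot be avoided.

\begin{theorem}\label{thm:exp}
Let $n$ be a multiple of $16$. There is a family of convex $1$-smooth functions $f$ such that each problem $\min\{f(\X)~|~\X\succeq0,\Tr(\X)=1\}$ has a rank-one solution satisfying strict complementarity with $\delta=1/(8n)$, and the following holds. Consider a randomized method that accesses $f$ only by evaluating $f$ and $\nabla f$ at $T$ PSD matrices of rank at most
\[
\frac n{16}=\frac{\beta\Tr(\X^*)}{128\,\delta}.
\]
If for each $f$ in the family it outputs, with probability at least $1/2$, a matrix $\X\succeq0$ with $\Tr(\X)\ge1/2$ and $f(\X)-f^*\le\delta/4$, then $T\ge\frac38e^{n/20}$.
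\end{theorem}

\section{Acceleration by Subspace Steps}\label{sec:acc}
When SVDs dominate the cost, it pays to optimize over the subspace that they return, as spectral bundle methods do. The next lemma bounds what is lost by restricting to that subspace. Fix $R>0$ with $R\ge\lambda_1(\X^*)$. For a projector $\P$ let
\[
\psi_\P(\M):=\max\{\ip{\M}{\Y}~|~0\preceq\Y\preceq R\P\},\qquad\psi:=\psi_\I .
\]
The proofs for this section are in Appendix \ref{app:acc}.

\begin{lemma}\label{lem:model}
Let $g>0$ and let $\P$ project onto the eigenvectors of $\Q$ with eigenvalues larger than $-g$. Then $\psi(\Q+\bD)\le\psi_\P(\Q+\bD)+R\nm{\bD}^2/(2g)$ for all $\bD\in\mbS^n$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Corrected extragradient method with subspace steps}\label{alg:acc}
\begin{algorithmic}
\STATE \textbf{Input:} $r$, $\theta$, $R$, $\y_1$; \ put $a_t=\theta t/(8R\ell^2)$ and $B_t=a_1+\dots+a_t$
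\STATE \textbf{Initialization:} $\omega=(\X,\y,\alpha)\gets(0,\y_1,1/\ell)$, \ $\M_0=0$
\FOR{$t=1,2,\dots$}
\STATE apply corrections until $\omega$ is good, and set $\S_t=\S(\omega)$
\STATE $\P_t=$ projector onto the eigenvectors of $\Q_t:=\M_{t-1}-a_t\S_t$ with eigenvalues larger than $-\theta B_t/2$
\STATE $\Z_t\in\argmin_{0\preceq\Z\preceq R\P_t}~(\alpha+a_t)f\big(\frac{\alpha\X+a_t\Z}{\alpha+a_t}\big)+\frac12\nm{\y+a_t(\b-\mA(\Z))}^2$
\STATE $\omega\gets\omega\oplus(a_t\Z_t,a_t)$, \ $\S_t'=\S(\omega)$, \ $\M_t=\M_{t-1}-a_t\S'_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $n_t=\rank(\P_t)$. The subproblem is convex and its variable is an $n_t\times n_t$ matrix. The projector $\P_t$ is found with $\lfloor n_t/k\rfloor+1$ rank-$k$ SVDs, each time shifting the eigenvalues already found below the threshold.

\begin{theorem}\label{thm:acc}
Let $r\ge\tilde r$, $0<\theta\le\mu/4$ and $\y_1\in\reals^m$. After any $T\ge1$ rounds of Algorithm \ref{alg:acc}, the current iterate $\X$ is PSD and satisfies $h(\X)\le\rho^2\eps'_T$ and
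\[
|f(\X)-f^*|\le(\rho^2+3\rho\nm{\y^*})\,\eps'_T,\qquad\nm{\mA(\X)-\b}\le3\rho\,\eps'_T,\qquad\textrm{where }\eps'_T:=\frac{16R\ell^2}{\theta T^2}.
\]
These rounds use at most $3T+129\ell^2\rho^2/(k\theta^2)$ rank-$k$ SVDs. Moreover, $\sum_{t\ge1}\max\{n_t-r,0\}\le128\ell^2\rho^2/\theta^2$, so all but boundedly many subproblems have size at most $r\times r$.
\end{theorem}

\section{Optimal Complexity for Linear SDPs}\label{sec:opt}
For $k\ge2$, $\mu_0\ge0$ and $D,R>0$, consider the class of strictly feasible linear SDPs, of any dimensions $n\ge k$ and $m$, that have $\nm{\mA}\le1$ and a saddle-point with
\[
\rank(\X^*)<k,\qquad\lambda_1(\X^*)\le R,\qquad\nm{\y^*}\le D,\qquad\Lambda_k(\S^*)\ge k\mu_0 .
\]
An \emph{$\eps$-solution} is a matrix $\X\succeq0$ with $f(\X)-f^*\le\eps$ and $\nm{\mA(\X)-\b}\le\eps/D$.

A \emph{rank-$k$ SVD method} is a deterministic algorithm that knows $n,m,\b$ and the parameters of the class. It maintains a subspace $\mV\subseteq\reals^n$, initially $\{0\}$. In one call it chooses any $s\ge0$, any $\y\in\reals^m$ and any $\B\in\mbS^n$ with range in $\mV$. It receives $k$ leading orthonormal eigenvectors of
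\[
\B+\mA^\top(\y)-s\C,
\]
with ties broken adversarially. These vectors are added to $\mV$, and the method learns the restrictions of the quadratic forms $\C,\A_1,\dots,\A_m$ to $\mV$. Its output must have range in $\mV$. Memory and all other computation are free. The model contains our three algorithms and the truncated method of \cite{GK}, all started at $\X=0$. It also allows conditional gradient steps and spectral bundle steps.

\begin{theorem}\label{thm:opt}
Let $\eps>0$ and $\nu:=\max\{\mu_0,\eps/(kR)\}$, and assume $D\ge20k\nu$. The least number of calls with which a rank-$k$ SVD method finds an $\eps$-solution of every SDP in the class is
\[
\Theta\bigg(\frac{D^2}{k\nu^2}+D\sqrt{\frac{R}{\nu\eps}}\bigg),
\]
where the implied constants are absolute.
\end{theorem}

The proof is in Appendix \ref{app:opt}. The assumption on $D$ says that the start is cold ($D\ge20k\mu_0$) and the accuracy is nontrivial ($\eps\le DR/20$). For $\eps\le kR\mu_0$, the first term has the order of the burn-in in Theorem \ref{thm:main}, and the second corresponds to the rate in Theorem \ref{thm:acc}. For $\mu_0=0$ the complexity is $\Theta(kD^2R^2/\eps^2)$. Thus a low-rank solution alone does not permit a dimension-free $\mathcal O(1/T)$ rate, and the complementarity condition cannot be dropped.

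\begin{remark}[Scope]
Theorem \ref{thm:opt} concerns the oracle model above, and not algorithms that may read the data arbitrarily. We do not claim that the dependence of the burn-in on $\beta$ is optimal. Eigenpairs are taken to be exact, as in \cite{GK}, and so are the subproblem solutions in Algorithm \ref{alg:acc}. The extensions in \cite{GK} to nonsmooth objectives and nonlinear constraints are not treated here.
\end{remark}

\appendix
\section{Proofs Omitted from Section \ref{sec:main}}\label{app:main}
We use the standard bounds for a convex $\beta$-smooth function $\phi$:
\begin{align}\label{eq:smooth}
\frac{\nm{\nabla\phi(\X)-\nabla\phi(\X')}^2}{2\beta}\le\phi(\X)-\phi(\X')-\ip{\nabla\phi(\X')}{\X-\X'}\le\frac\beta2\nm{\X-\X'}^2 .
\end{align}
When $\beta=0$ the left-hand term is read as $0$.

\subsection{Proof of Lemma \ref{lem:move}}
Let $g=\nm{\nabla f(\X')-\nabla f(\X)}$. We have $\alpha(\X'-\X)+a(\X'-\X^*)=\W-a\X^*$. By \eqref{eq:smooth} and convexity,
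\begin{align*}
(\alpha+a)h(\X')-\alpha h(\X)&=\alpha\big(h(\X')-h(\X)\big)+a\big(h(\X')-h(\X^*)\big)\\
&\le\ip{\nabla h(\X')}{\W-a\X^*}-\alpha g^2/(2\beta).
\end{align*}
Since $\y'-\y=-\mA(\W-a\X^*)$,
\[
\tfrac12\nm{\y'-\y^*}^2-\tfrac12\nm{\y-\y^*}^2=-\ip{\mA^\top(\y'-\y^*)}{\W-a\X^*}-\tfrac12\nm{\y'-\y}^2 .
\]
Add the two relations and use $\nabla h(\X')-\mA^\top(\y'-\y^*)=\S(\omega')$. Cauchy--Schwarz gives $d(\omega,\omega')^2\le L_\alpha(\alpha g^2/\beta+\nm{\y'-\y}^2)$, which proves \eqref{eq:back}.

If $a=0$, then $\X'=\X+\W/\alpha$, and \eqref{eq:forw} follows by adding
\begin{align*}
\alpha h(\X')&\le\alpha h(\X)+\ip{\nabla h(\X)}{\W}+\beta\nm{\W}^2/(2\alpha),\\
\tfrac12\nm{\y'-\y^*}^2&\le\tfrac12\nm{\y-\y^*}^2-\ip{\mA^\top(\y-\y^*)}{\W}+\tfrac12\nm{\mA}^2\nm{\W}^2 .
\end{align*}
The only property of $(\X^*,\y^*)$ used in this proof is $\mA(\X^*)=\b$. \qed

\subsection{Proof of Lemma \ref{lem:corr}}
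Since $\alpha\ge1/\ell$, we have $L_\alpha\le\beta\ell+\nm{\mA}^2\le\ell^2$. The matrix $\alpha\X$ is the sum of all increments $\W$. Each has $\ip{\S^*}{\W}\ge0$, and a correction has $\ip{\S^*}{\W}\ge\theta\Lambda_k(\S^*)/\ell^2\ge4k\theta^2/\ell^2$. Hence
\begin{align}\label{eq:count}
2jk\theta^2/\ell^2\le\tfrac12\alpha\ip{\S^*}{\X}.
\end{align}
With \eqref{eq:h}, this gives the first bound in \eqref{eq:G}.

The vector $\alpha(\b-\mA(\X))-\y$ is unchanged by moves, so $\alpha(\b-\mA(\X))=\b/\ell+\y-\y_1$. The second bound follows from $\nm{\b}/\ell\le\nm{\X^*}$ and $\nm{\X^*}+\nm{\y_1-\y^*}\le\sqrt2\rho$.

By \eqref{eq:smooth} and $\ip{\S^*}{\X^*}=0$ we have $h(0)\le\beta\nm{\X^*}^2/2$, so $H(\omega_1)\le\rho^2/2$. Finally, in a correction $\ip{\S(\omega)}{\P}<k\theta$ and $\nm{\P}^2=k$. By \eqref{eq:forw}, $H$ grows by at most $\frac32k\theta^2/\ell^2$, while the term subtracted in $G$ grows by $2k\theta^2/\ell^2$. \qed

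\subsection{Proof of Lemma \ref{lem:round}}
Let $\E=\X-\tp[\X]\succeq0$. By \eqref{eq:h} and von Neumann's trace inequality,
\[
h(\X)\ge\sum_i\lambda_i(\X)\lambda_{n-i+1}(\S^*)\ge\delta_r\Tr(\E)\ge\delta_r\nm{\E}.
\]
By \eqref{eq:smooth}, $\nm{\nabla h(\X)-\S^*}^2\le2\beta h(\X)$. As $\ip{\S^*}{\E}\ge0$, we obtain
\[
h(\X-\E)\le h(\X)+\sqrt{2\beta h(\X)}\,\nm{\E}+\tfrac\beta2\nm{\E}^2\le2h(\X)+\beta\nm{\E}^2 .
\]
Substituting the bound on $\nm{\E}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\emph{The projections are exact.} In a full or short step let $\tilde\omega=\omega\oplus(a\Z,a)$ be the trial state, and let $\tilde\S=\S(\tilde\omega)$. Since $\omega$ is good, $\Lambda_k(\tilde\S)\ge k\theta-\sqrt k\,d(a)\ge0$. The matrix $-\M$ is a nonnegative combination of such matrices, so $\Lambda_k(-\M)\ge0$. Thus the $r+1$ largest eigenvalues of $\M$ have a nonpositive sum. Hence $\lambda_{r+1}(\M)\le0$ and $\Z=\M_+$ at all times.

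\emph{The potential.} Let
\[
\Psi(\M):=\tfrac12\nm{\M_+}^2-\ip{\M}{\X^*}+\tfrac12\nm{\X^*}^2\ge\tfrac12\nm{\M_+-\X^*}^2,\qquad\Phi:=G+\Psi(\M).
\]
By Lemma \ref{lem:corr}, $\Phi\ge G\ge0$ always, $\Phi\le\rho^2$ initially, and a correction decreases $\Phi$ by at least $k\theta^2/(2\ell^2)$.

Consider a step from $(\omega,\M,\Z)$ to $(\omega',\M',\Z')$. Then $\omega'=\tilde\omega\oplus(a(\Z'-\Z),0)$ and $a^2L_{\alpha+a}\le1$. Applying \eqref{eq:back} from $\omega$ to $\tilde\omega$, and \eqref{eq:forw} from $\tilde\omega$ to $\omega'$, gives
\[
H(\omega')-H(\omega)\le a\ip{\tilde\S}{\Z'-\X^*}+\tfrac12\nm{\Z'-\Z}^2-d(a)^2/(2\ell^2).
\]
Since $\M\preceq\Z$ and $\Z'\succeq0$, we have $\nm{\Z'}^2=\ip{\M'}{\Z'}\le\ip{\Z}{\Z'}-a\ip{\tilde\S}{\Z'}$. Rearranging,
\[
\Psi(\M')-\Psi(\M)\le-a\ip{\tilde\S}{\Z'-\X^*}-\tfrac12\nm{\Z'-\Z}^2 .
\]
So every step decreases $\Phi$ by at least $d(a)^2/(2\ell^2)$, and a short step decreases it by at least $k\theta^2/(8\ell^2)$. Corrections and short steps therefore number at most $N$ in total. Also $G\le\rho^2$ throughout, so \eqref{eq:G} gives $\nm{\y-\y^*}\le\sqrt2\rho$ and
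\begin{align}\label{eq:alpha}
h(\X)\le2\rho^2/\alpha,\qquad\nm{\mA(\X)-\b}\le2\sqrt2\rho/\alpha\le3\rho/\alpha .
\end{align}

\emph{Growth of the weight.} Among $T$ iterations at least $J=T-N$ are full steps. Each has $a=L_\alpha^{-1/2}\ge1/\ell$, so $\alpha\ge J/\ell$ at the end. Next, let $p=\beta/\ell$. In a full step $(\alpha/a)^2=\beta\alpha+\nm{\mA}^2\alpha^2\ge p+(1-p)^2\ge3/4$, so $a\le3\alpha$. The step therefore increases $\nm{\mA}\alpha+3\sqrt{\beta\alpha}$ by
\[
a\Big(\nm{\mA}+\frac{3\sqrt\beta}{\sqrt{\alpha+a}+\sqrt\alpha}\Big)\ge a\big(\nm{\mA}+\sqrt{\beta/\alpha}\big)\ge a\sqrt{L_\alpha}=1 .
\]
At the end, then, either $\nm{\mA}\alpha\ge J/2$ or $3\sqrt{\beta\alpha}\ge J/2$. Thus $1/\alpha\le\eps_T$, and the theorem follows from \eqref{eq:alpha} and \eqref{eq:h}. \qed

\section{Proofs Omitted from Section \ref{sec:lowrank}}\label{app:lowrank}
\subsection{Proof of Lemma \ref{lem:trunc}}
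Since $\X^*\S^*=0$, the two matrices have a common eigenbasis. Order it by increasing eigenvalue of $\S^*$, so that $\X^*$ is supported on the first $\tilde r\le r$ vectors. Let $s=\lambda_1(\X^*)/\delta_r$. The eigenvalues of $\X^*+s\S^*$ on the first $r$ vectors are at most $s\delta_r$, and the others are at least $s\delta_r$. So the first $r$ are the smallest, and their sum is at least $\Tr(\X^*)$. This proves the first bound. The second follows from $\Lambda_r(\X^*+s\S^*)\ge s\Lambda_r(\S^*)\ge s(r-\tilde r)\delta$.

For the last claim, note that $\ip{\Q-\Z}{\Z}=0$, and let $\lambda=\lambda_{r+1}(\Q)$. If $\lambda\le0$, then $\Q-\Z\preceq0$ and the claim is clear. Otherwise let $\P$ project onto the $r$ eigenvectors used in $\Z$. Then $\Q-\Z\preceq\lambda(\I-\P)$ and $\Z\succeq\lambda\P$. Since $\ip{\X^*+\tau_r\S^*}{\P}\ge\Tr(\X^*)$,
\[
\ip{\Q-\Z}{\X^*}\le\lambda\big(\Tr(\X^*)-\ip{\X^*}{\P}\big)\le\lambda\tau_r\ip{\S^*}{\P}\le\tau_r\ip{\S^*}{\Z},
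\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:pd}}
\emph{Part (a).} The operator $\mK=\tau^{-1}\mathrm{Id}-\sigma\mA^\top\mA$ satisfies $\mK\succ\beta\,\mathrm{Id}$. Write $\nm{\X}_\mK^2=\ip{\mK\X}{\X}$ and $V_t=\frac12\nm{\X_t-\X^*}_\mK^2+\frac1{2\sigma}\nm{\y_t-\y^*}^2$, so that $V_1\le V$. Let $\Q=\X_t-\tau\nabla_\X\mL(\X_t,\w_{t+1})$. From $\w_{t+1}=\y_{t+1}+\sigma\mA(\X_{t+1}-\X_t)$ we get
\[
\nabla f(\X_t)-\mA^\top(\y_{t+1})=\mK(\X_t-\X_{t+1})-(\Q-\X_{t+1})/\tau .
\]
By smoothness and convexity, $h(\X_{t+1})\le\ip{\nabla h(\X_t)}{\X_{t+1}-\X^*}+\frac\beta2\nm{\X_{t+1}-\X_t}^2$. Substitute the last display, and use $\mA(\X_{t+1}-\X^*)=(\y_t-\y_{t+1})/\sigma$ and Lemma \ref{lem:trunc}. This gives
\begin{align*}
h(\X_{t+1})&\le\ip{\mK(\X_t-\X_{t+1})}{\X_{t+1}-\X^*}+\tfrac1\sigma\ip{\y_t-\y_{t+1}}{\y_{t+1}-\y^*}\\
&\qquad+\tfrac\beta2\nm{\X_{t+1}-\X_t}^2+\tfrac{\tau_r}\tau\ip{\S^*}{\X_{t+1}}.
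\end{align*}
The first two terms on the right add up to $V_t-V_{t+1}-\frac12\nm{\X_{t+1}-\X_t}_\mK^2-\frac1{2\sigma}\nm{\y_{t+1}-\y_t}^2$. Using $\mK\succ\beta\,\mathrm{Id}$ and \eqref{eq:h}, we conclude that
\begin{align}\label{eq:fejer}
\kappa h(\X_{t+1})+\tfrac\sigma2\nm{\mA(\X_{t+1})-\b}^2\le V_t-V_{t+1}.
\end{align}
So the iterates are bounded and both terms on the left tend to $0$. Every limit point is therefore feasible and optimal. Summing \eqref{eq:fejer} and using convexity bounds $h(\bar\X)$. The feasibility bound follows from $\b-\mA(\bar\X)=(\y_{T+1}-\y_1)/(\sigma T)$ and $\nm{\y_t-\y^*}\le\sqrt{2\sigma V}$.

For the summary, note that $\rank(\Y_t)\le r$. Let $\E_t=\Y_{t-1}+\X_{t+1}-\Y_t$ and $\lambda=\lambda_{r+1}(\Y_{t-1}+\X_{t+1})$. Then $\E_t$ is PSD, has rank at most $2r$, and its $k$ largest eigenvalues equal $\lambda$. Hence $\Tr(\E_t)\le2r\lambda$ and $\ip{\S^*}{\E_t}\ge k\mu\lambda$, which gives $\nm{\E_t}\le2\ip{\S^*}{\E_t}/\mu$. Since $\sum_t\E_t=T\bar\X-\Y_T\preceq T\bar\X$, we obtain $\nm{\bar\X-\Y_T/T}\le2\ip{\S^*}{\bar\X}/\mu\le2h(\bar\X)/\mu$.

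\emph{Part (b).} Since $\tau<\tau_r$, some projector $\P$ of rank $r$ has $\tau\ip{\S^*}{\P}<\ip{\X^*}{\I-\P}$. Here $\ip{\S^*}{\P}>0$. Otherwise the range of $\P$ would equal the kernel of $\S^*$, because $r\ge\tilde r$, and the right-hand side would vanish. Let $\gamma=\ip{\S^*}{\P}/\ip{\X^*}{\I-\P}\in(0,1/\tau)$. Consider the SDP with one constraint given by
\[
\C=\S^*,\qquad\A_1=\S^*+\gamma(\I-\P),\qquad b_1=\ip{\S^*}{\P}.
\]
The matrices $\X^*$, $\P$ and a positive multiple of $\I$ are feasible, and $(\X^*,0)$ is a saddle-point with gradient $\S^*$. At $(\X,y)=(\P,1)$ the dual variable does not move, and the primal update is $\tp[\P+\tau\gamma(\I-\P)]=\P$. This fixed point has objective value $\ip{\S^*}{\P}>0=f^*$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}
Let $\delta=1/(8n)$ and $\mW_0=\{\W~|~-\delta\I\preceq\W\preceq\delta\I\}$. For a unit vector $\v$ put $\S_\v=\delta(\I-\v\v^\top)$ and
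\[
\mW_\v=\mathrm{conv}\big(\{\W\in\mW_0~|~\v^\top\W\v\le-\delta/2\}\cup\{\S_\v\}\big)\subseteq\mW_0 .
\]
Let $f_\v(\X)=\max_{\W\in\mW_\v}\{\ip{\W}{\X-\delta\I}-\frac12\nm{\W}^2\}$, and define $f_0$ in the same way from $\mW_0$. These functions are convex. The gradient is the maximizer, which is the projection of $\X-\delta\I$ onto the corresponding set, so they are $1$-smooth. The family consists of all $f_\v$.

We claim that $\nabla f_\v(\v\v^\top)=\S_\v$. Indeed, if $\W\in\mW_0$ and $\v^\top\W\v\le-\delta/2$, then
\[
\ip{\v\v^\top-\delta\I-\S_\v}{\W-\S_\v}=\v^\top\W\v+\ip{\delta\I+\S_\v}{\S_\v-\W}\le-\delta/2+4n\delta^2=0 .
\]
The inequality extends to $\mW_\v$ by convexity, and it characterizes the projection. So $(\v\v^\top,0)$ is a strictly complementary saddle-point with $\S^*=\S_\v$, and $f_\v(\X)-f^*\ge\delta(\Tr(\X)-\v^\top\X\v)$. A successful output must therefore satisfy $\v^\top\X\v\ge\Tr(\X)/2>0$.

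Now let $\X\succeq0$ have its range inside that of a projector $\P$ of rank $n/16$. The gradient $\nabla f_0(\X)$ is obtained by clipping the eigenvalues of $\X-\delta\I$ to $[-\delta,\delta]$, so $\nabla f_0(\X)\preceq-\delta\I+2\delta\P$. If $\v^\top\P\v\le1/4$, this gradient lies in $\mW_\v$. In that case $f_\v$ and $f_0$ have the same value and gradient at $\X$.

Draw $\v$ uniformly from the sphere. By \cite[Lemma 2.2]{DaGu}, a fixed projector of rank $q<n$ satisfies $\Pr[\v^\top\P\v\ge cq/n]\le\exp(\frac q2(1-c+\ln c))$ for $c>1$. For $q=n/16$ and $c=4$ this is at most $e^{-n/20}$. Fix the randomness of the method and run it on $f_0$, stopping it if it makes a forbidden query or exceeds $T$ queries. This run does not depend on $\v$. It coincides with the run on $f_\v$ except with probability $Te^{-n/20}$. By Markov's inequality, its output satisfies $\v^\top\X\v\ge\Tr(\X)/2>0$ with probability at most $2/n\le1/8$. Averaging over the randomness of the method gives $1/2\le Te^{-n/20}+1/8$. \qed

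\section{Proofs Omitted from Section \ref{sec:acc}}\label{app:acc}
\subsection{Proof of Lemma \ref{lem:model}}
By homogeneity assume $R=1$. Let $0\preceq\Y\preceq\I$, $\P^\perp=\I-\P$ and $s=\ip{\P^\perp}{\Y}$. Since $\P$ commutes with $\Q$, we have $\ip{\Q}{\Y-\P\Y\P}=\ip{\Q}{\P^\perp\Y\P^\perp}\le-gs$. Also $\Y-\P\Y\P=\P^\perp\Y+\P\Y\P^\perp$. These two terms are orthogonal, and each has squared norm at most $\ip{\P^\perp}{\Y^2}\le s$. Hence
\[
\ip{\Q+\bD}{\Y-\P\Y\P}\le-gs+\nm{\bD}\sqrt{2s}\le\nm{\bD}^2/(2g).
\]
As $0\preceq\P\Y\P\preceq\P$, maximizing over $\Y$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{thm:acc}}
\emph{The potential.} Let $\Phi=G+\psi(\M)-\ip{\M}{\X^*}$, where $\M$ is the latest $\M_t$. Since $0\preceq\X^*\preceq R\I$, we have $\Phi\ge G\ge0$. Initially $\Phi\le\rho^2/2$, and a correction decreases $\Phi$ by at least $k\theta^2/(2\ell^2)$. In particular each correction loop ends.

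Consider the subspace step of round $t$ and put $\bD_t=\S'_t-\S_t$. The gradient of the subproblem objective at $\Z_t$ is $a_t\S'_t$, so first-order optimality reads $\psi_{\P_t}(-\S'_t)=-\ip{\S'_t}{\Z_t}$. We have $\M_t=\Q_t-a_t\bD_t$ and $a_t^2/B_t\le\theta/(4R\ell^2)$. Apply Lemma \ref{lem:model} with $g=\theta B_t/2$, and then use the subadditivity of $\psi_{\P_t}$ and $\psi_{\P_t}\le\psi$:
\[
\psi(\M_t)\le\psi_{\P_t}(\M_t)+\frac{Ra_t^2\nm{\bD_t}^2}{\theta B_t}\le\psi(\M_{t-1})-a_t\ip{\S'_t}{\Z_t}+\frac{\nm{\bD_t}^2}{4\ell^2}.
\]
By \eqref{eq:back}, $G$ grows by at most $a_t\ip{\S'_t}{\Z_t-\X^*}-\nm{\bD_t}^2/(2\ell^2)$. The term $-\ip{\M}{\X^*}$ grows by $a_t\ip{\S'_t}{\X^*}$. Altogether $\Phi$ decreases by at least $\nm{\bD_t}^2/(4\ell^2)$. It follows that there are at most $\ell^2\rho^2/(k\theta^2)$ corrections, and that
\begin{align}\label{eq:sumD}
\sum_t\nm{\bD_t}^2\le2\ell^2\rho^2 .
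\end{align}
Since $G\le\rho^2/2$, \eqref{eq:G} gives $h(\X)\le\rho^2/\alpha$ and $\nm{\mA(\X)-\b}\le3\rho/\alpha$. After $T$ rounds $\alpha\ge B_T\ge1/\eps'_T$. With \eqref{eq:h}, this proves the error bounds.

\emph{The dimensions.} Write $-\Q_t/B_t=\bar\S_t+\E_t$, where
\[
\bar\S_t=\frac1{B_t}\sum_{s\le t}a_s\S_s,\qquad\E_t=\frac1{B_t}\sum_{s<t}a_s\bD_s .
\]
Each $\S_s$ comes from a good state, so $\Lambda_k(\bar\S_t)\ge k\theta$. Thus at most $r$ eigenvalues of $\bar\S_t$ are below $\theta$, while $n_t$ eigenvalues of $\bar\S_t+\E_t$ are below $\theta/2$. The Hoffman--Wielandt inequality $\sum_i(\lambda_i(\S+\E)-\lambda_i(\S))^2\le\nm{\E}^2$ gives
\[
\max\{n_t-r,0\}\le4\nm{\E_t}^2/\theta^2 .
\]
Since $a_s/B_t\le2/t$ for $s\le t$, we have $\nm{\E_t}\le\frac2t\sum_{s\le t}\nm{\bD_s}$. Hardy's inequality states that $\sum_t(\frac1t\sum_{s\le t}x_s)^2\le4\sum_tx_t^2$ for nonnegative $x_t$. With \eqref{eq:sumD} it yields $\sum_t\nm{\E_t}^2\le32\ell^2\rho^2$, which proves the bound on the dimensions.

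Finally, each correction uses one SVD. Round $t$ uses one more for the test that succeeds, and $\lfloor n_t/k\rfloor+1\le2+\max\{n_t-r,0\}/k$ for $\P_t$. Summing gives the stated total. \qed

\section{Proofs Omitted from Section \ref{sec:opt}}\label{app:opt}
Theorem \ref{thm:opt} follows from the three bounds below.

\subsection{The upper bound}
Multiplying $\b$ by a positive constant scales $\X^*$, $R$ and $\eps$ by that constant, and leaves $\y^*$, $\S^*$ and $\nu$ unchanged. So assume $R=D/\sqrt k$, which gives $\nm{\X^*}\le D$. Let $\zeta=0$ if $\nu=\mu_0$, and $\zeta=\nu$ otherwise. In both cases $\Lambda_k(\S^*+\zeta\I)\ge k\nu$ and $\zeta\Tr(\X^*)\le\eps$.

Run Algorithm \ref{alg:acc} with the cost $\C+\zeta\I$ and with $r=k-1$, $\y_1=0$, $\ell=1$, $\theta=\nu/4$. Stop at the first $T$ with $B_T\ge D^2/\eps$, so that $T=\mathcal O(1+D\sqrt{R/(\nu\eps)})$. From $\eps\le k\nu R$ and $D\ge20k\nu$, both $1$ and $B_1=\nu/(32R)$ are at most $D^2/\eps$. Also $B_t\le3B_{t-1}$ for $t\ge2$. Hence the final weight $\alpha=1+B_T$ lies in $[D^2/\eps,4D^2/\eps]$.

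We repeat the proof of Theorem \ref{thm:acc} with the original pair $(\X^*,\y^*)$ and the perturbed Lagrangian, for which $h(\X)=\ip{\S^*+\zeta\I}{\X}-\zeta\Tr(\X^*)$. Lemma \ref{lem:move} needs only the feasibility of $\X^*$, so every decrease of $\Phi$ established there still holds. Initially $\Phi\le D^2/2$, since $h(0)\le0$. Inequality \eqref{eq:count} holds with $\S^*+\zeta\I$ in place of $\S^*$, and $\alpha\zeta\Tr(\X^*)\le4D^2$. Therefore, throughout the run,
\[
\Phi+4D^2\ge\tfrac12\alpha\ip{\S^*+\zeta\I}{\X}+\tfrac12\nm{\y-\y^*}^2\ge0 .
\]
The second bound in \eqref{eq:G} is unaffected, and $\rho^2\le2D^2$. So the proof goes through with the potential $\Phi+4D^2$ and with $10D^2$ in place of $\rho^2$. It shows that $3T+\mathcal O(D^2/(k\nu^2))$ calls are made, and that at the end
\[
\ip{\S^*}{\X}\le10D^2/\alpha\le10\eps,\qquad\nm{\mA(\X)-\b}\le3\sqrt{10}D/\alpha\le10\eps/D .
\]
By \eqref{eq:h} for the original problem, $\X$ is a $20\eps$-solution. Replacing $\eps$ by $\eps/20$ preserves the assumption on $D$ and changes the bound by a constant factor. \qed

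\subsection{At least $D^2/(800k\nu^2)$ calls are needed}
Let $\delta=10\nu$, $q=\lfloor D^2/(8\delta^2)\rfloor$, $p=\lfloor k/2\rfloor$ and $n=2q+p$. Since $D\ge2k\delta$, we have $q\ge k$ and $n\le D^2/\delta^2$. Label $2q$ of the coordinates by $\pm1,\dots,\pm q$, and call the other $p$ \emph{hidden}. The constraints, indexed by $0,\dots,q$, are
\[
\Tr(\X)/\sqrt n=pR/\sqrt n,\qquad(X_{i,i}-X_{-i,-i})/\sqrt2=0\quad(1\le i\le q).
\]
Their matrices are orthonormal, so $\nm{\mA}=1$, and a positive multiple of $\I$ is feasible. Given signs $\chi_i\in\{\pm1\}$, let $\C$ be diagonal, with entry $-\delta$ at coordinate $\chi_ii$, entry $3\delta$ at $-\chi_ii$, and $0$ at the hidden coordinates. Let $\P$ project onto the hidden coordinates. Then $\X^*=R\P$, $y_0^*=0$ and $y_i^*=-2\sqrt2\delta\chi_i$ form a saddle-point with $\S^*=\delta(\I-\P)$. We have $\nm{\y^*}^2=8q\delta^2\le D^2$ and $\Lambda_k(\S^*)\ge k\delta/2$, so the instance is in the class.

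The adversary fixes the signs as the method runs. It keeps $\mV$ inside the span of the coordinates $\pm i$ whose sign is fixed. Given a call $(s,\y,\B)$, it takes the $k$ unfixed indices $i\ge1$ with the largest $|y_i|$, and fixes their signs so that $\chi_iy_i=|y_i|$. The query matrix is the direct sum of a block on the previously fixed coordinates and a diagonal matrix. Apart from the common shift $y_0/\sqrt n$, its entries at the $k$ new coordinates $\chi_ii$ are $|y_i|/\sqrt2+s\delta$. Its hidden entries are $0$. Its entries at an unfixed pair $\pm j$ are at most $|y_j|/\sqrt2+s\delta$, for either value of $\chi_j$. So $k$ leading eigenvectors can be chosen in the span of the fixed coordinates, and this answer is valid for every choice of the remaining signs.

The adversary can answer $\lfloor q/k\rfloor$ calls in this way. An output $\X$ produced by then vanishes on the hidden coordinates, so $h(\X)=\delta\Tr(\X)$. If $\X$ were an $\eps$-solution, we would have $h(\X)\le2\eps$ and $pR-\Tr(\X)\le\sqrt n\,\eps/D\le\eps/\delta$, hence $\delta pR\le3\eps$. But $\delta pR\ge10\nu kR/3>3\eps$. So at least $\lfloor q/k\rfloor+1\ge(q+1)/k>D^2/(800k\nu^2)$ calls are needed. \qed

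\subsection{At least $\Omega(D\sqrt{R/(\nu\eps)})$ calls are needed}
If $\eps>\nu R/2$, then $D\sqrt{R/(\nu\eps)}\le\sqrt2D/\nu\le D^2/(k\nu^2)$ and the previous bound suffices. So assume $\eps\le\nu R/2$, and put
\[
\delta=2\nu,\qquad z=\frac D{16}\sqrt{\frac R{\nu\eps}},\qquad q=\lceil z\rceil,\qquad\xi=\frac D{8\delta q^{3/2}} .
\]
Then $z\ge D/(8\delta)>1$, so $q<2z$ and $q\xi^2\le1$. Use coordinates $0,1,\dots,q$ and $kq$ further \emph{padding} coordinates. Let $\u_1,\dots,\u_q\in\reals^{2q}$ be orthonormal and let $\u_{q+1}=0$. Define
\[
\C=\delta(\I-\e_0\e_0^\top),\qquad\mA(\X)=\Big(X_{00},~\frac12\sum_{j=1}^qX_{0j}(\u_j-\u_{j+1})\Big),\qquad\b=\Big(\frac R2,~\frac{R\xi}4\u_1\Big).
\]
Then $\nm{\mA(\X)}^2\le X_{00}^2+\sum_{j=1}^qX_{0j}^2\le\nm{\X}^2$. The matrix $\mA^\top(y_0,\w)$ has entry $y_0$ at $(0,0)$, entries $\ip{\w}{\u_j-\u_{j+1}}/4$ at $(0,j)$ and $(j,0)$ for $1\le j\le q$, and zeros elsewhere.

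Let $\x\in\reals^{n-1}$ equal $\xi$ on coordinates $1,\dots,q$ and $0$ on the padding, so that $\nm{\x}\le1$. A saddle-point is given by
\[
\X^*=\frac R2\begin{pmatrix}1&\x^\top\\\x&\x\x^\top\end{pmatrix},\quad
\y^*=\Big(-\delta\nm{\x}^2,~4\delta\xi\sum_{j=1}^q(q+1-j)\u_j\Big),\quad
\S^*=\delta\begin{pmatrix}\nm{\x}^2&-\x^\top\\-\x&\I\end{pmatrix}.
\]
Here $\lambda_1(\X^*)\le R$ and $\nm{\y^*}^2\le\delta^2+16\delta^2\xi^2q^3\le D^2$. The matrix $\S^*$ has one zero eigenvalue, and its other eigenvalues are those of $\delta(\I+\x\x^\top)$. So $\Lambda_k(\S^*)\ge(k-1)\delta\ge k\nu$. The matrix $\X^*+\C$ is feasible and positive definite. Hence the instance is in the class.

The adversary fixes $\u_1$, and with it $\b$, in advance. It maintains that after $t$ calls $\u_1,\dots,\u_{t+1}$ are fixed, and $\mV$ lies in the span of $\e_0,\dots,\e_t$ and the first $kt$ padding coordinates. The restriction of the data to this span depends only on $\u_1,\dots,\u_{t+1}$. Let call $t\le q-1$ have the multiplier $(y_0,\w_t)$. The adversary chooses a unit vector $\u_{t+1}$ orthogonal to $\u_1,\dots,\u_t$ and $\w_1,\dots,\w_t$, which is possible in $\reals^{2q}$. All later $\u_j$ are also chosen orthogonal to $\w_t$, so the $(0,j)$ entries of the query matrix vanish for $j>t$. That matrix is thus the direct sum of a block on $\e_0,\dots,\e_t$ and the first $k(t-1)$ padding coordinates, and of $-s\delta\I$ on the rest. Any leading eigenvectors from the second part can be taken among the next $k$ padding coordinates. This maintains the invariant.

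After at most $q-1$ calls the output therefore has $X_{0q}=0$. The inner product of $\mA(\X)-\b$ with $(0,\u_1+\dots+\u_q)$ is $X_{0q}/2-R\xi/4=-R\xi/4$. Hence
\[
\nm{\mA(\X)-\b}\ge\frac{R\xi}{4\sqrt q}=\frac{RD}{64\nu q^2}>\frac{RD}{256\nu z^2}=\frac\eps D .
\]
So at least $q\ge z$ calls are needed. \qed

\end{document}
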